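\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Noncompact Conformally Flat Hypersurfaces,\\
Their Developing Maps and Guichard Nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study conformally flat hypersurfaces of $\R^4$ which are properly immersed,
or which are complete with sectional curvature bounded below. We prove that such
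a hypersurface has a multiple principal curvature at every point if, and only if,
it is a Kleinian manifold, and that in this case its developing map is injective.
These properties are also equivalent to a sharp inequality between the chords of
the hypersurface and those of its developing map. In the proper case, no condition
is imposed on the curvature, the volume growth or the topology. As a consequence,
a Guichard net on a domain of $\R^3$ never gives a proper hypersurface. Moreover,
the Cartan--Schouten theorem holds in dimension three for proper hypersurfaces of
nonnegative scalar curvature and for entire graphs of bounded slope.
\end{abstract}

\noindent{\it 2020 Mathematics Subject Classification:} 53C42; 53C18; 53A31

\section{Introduction}

A hypersurface $M^n\subset\R^{n+1}$ is called quasi-umbilic if, at each point, it
has a principal curvature of multiplicity at least $n-1$. For $n\geq4$, the theorem
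of Cartan \cite{Cartan} and Schouten says that these are exactly the conformally
flat hypersurfaces. For $n=3$, there are also conformally flat hypersurfaces with
three distinct principal curvatures, which are called generic. Their classification
is the part of the problem that Cartan left open.

The local theory of generic hypersurfaces is rich. Lafontaine \cite{Lafontaine}
described the cylinders, cones and rotation hypersurfaces over surfaces of constant
curvature. Hertrich-Jeromin \cite{HJ} showed that generic hypersurfaces correspond
to Guichard nets on open subsets of $\R^3$, that is, to solutions of Lam\'e's system
which satisfy the Guichard condition. Further classes were obtained by
Hertrich-Jeromin and Suyama \cite{HS1,HS2} and by dos Santos and Tenenblat
\cite{ST}, who found solutions in terms of Jacobi elliptic functions. It is natural
to ask whether any solution gives a global hypersurface.

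Compact conformally flat hypersurfaces of dimension $n\geq4$ were classified by
do Carmo, Dajczer and Mercuri \cite{CDM} and by Pinkall \cite{Pinkall}. Recently,
Lai and Zhu \cite{LZ} settled the compact case for $n=3$. They proved that a
compact conformally flat hypersurface of $\R^4$ is quasi-umbilic, and deduced that
it is conformal to the sphere or to a classical Schottky manifold. Their proof
integrates a divergence identity over the hypersurface. On a noncompact
hypersurface, the same integration leaves a term at infinity.

In this paper, we treat noncompact hypersurfaces by a method which involves no
integration. We consider the conformally flat hypersurfaces of $\R^4$ which are
properly immersed, and also those which are complete with sectional curvature
bounded below. We show in Theorem~\ref{main} that such a hypersurface is
quasi-umbilic if, and only if, it is Kleinian, i.e., conformal to the quotient of a
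domain of $\Sph^3$ by a group of M\"obius transformations. Hence the existence of
a generic point is decided by the intrinsic conformal structure alone. We also show
that the domain is necessarily simply connected.

The link between the two properties is an inequality for chords. The developing
map defines a function $D(x,y)$, which is the squared chord of the isometric
immersion of the universal cover into the light cone. At a generic point, the
immersion $f$ makes short chords in the middle principal direction longer than
those of the light cone. We prove in Theorem~\ref{chords} that, on the contrary,
$|f(x)-f(y)|^2\leq D(x,y)$ for all pairs of points of a Kleinian hypersurface. The
main difficulty is that nothing is known about $f$ at infinity. We overcome it with
a scale invariant estimate for two disjoint pieces of the hypersurface, which uses
the fact that two planes in a 3-dimensional space have a common line.

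It follows that a Guichard net on a domain of $\R^3$ never gives a proper
hypersurface. It also follows that proper conformally flat hypersurfaces of
nonnegative scalar curvature, and conformally flat entire graphs of bounded slope,
are quasi-umbilic. We do not prove that \emph{every} proper conformally flat
hypersurface is quasi-umbilic. Our result reduces that question to the injectivity
of the developing map (see Remark~\ref{open}).

Several of the ideas that we use have appeared in other settings. Maximum
principles for functions of two points were used by Ishii and Lions \cite{IL},
Andrews \cite{Andrews} and Brendle \cite{Brendle}. The comparison with hyperbolic
metrics goes back to Ahlfors \cite{Ahlfors}, and the use of a plane of nonnegative
extrinsic curvature goes back to Otsuki \cite{Otsuki}. Restrictions on the index of
critical points were applied to conformally flat submanifolds in \cite{Moore} and
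\cite{CDM}. The study of developing maps under curvature conditions began with
Schoen and Yau \cite{SY}; see \cite{LN} for fully nonlinear conditions.

In Section~\ref{s2}, we collect the formulas for the Schouten tensor and for the
light cone, and we define the function $D$.

In Section~\ref{s3}, we prove the inequality for the chords of Kleinian
hypersurfaces.

In Section~\ref{s4}, we show that quasi-umbilic hypersurfaces have injective
developing maps.

In Section~\ref{s5}, we state the characterization, derive its consequences, and
discuss its hypotheses.

\section{Conformally flat hypersurfaces and the light cone}\label{s2}

All manifolds are connected and without boundary, and all immersions are smooth.
Let $f:M^3\to\R^4$ be an immersion with induced metric $g$, local unit normal $N$,
second fundamental form $A$ and principal curvatures $k_1\leq k_2\leq k_3$. A point
is \emph{generic} if $k_1<k_2<k_3$. Thus $f$ is quasi-umbilic when it has no
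generic point. Functions and tensors on $M$ will be lifted to covering spaces
without change of notation. Inequalities between symmetric tensors are inequalities
between quadratic forms.

The Schouten tensor $S=\operatorname{Ric}-\frac14\operatorname{scal}\,g$ is the
unique symmetric tensor such that the sectional curvature of each tangent plane
$\Pi$ is $\tr_\Pi S$. Given a symmetric tensor $B$ with eigenvalues $b_1$, $b_2$,
$b_3$, let $P(B)$ be the tensor with the same eigenvectors and with eigenvalues
$p_i$, where
\begin{equation}\label{P}
2p_i=b_i^2-(b_i-b_j)(b_i-b_k),\qquad i,\ j,\ k\ \text{distinct}.
\end{equation}
Then $p_i+p_j=b_ib_j$, so the Gauss equation reads $S=P(A)$. Moreover,
\begin{equation}\label{shift}
P(A+cg)=P(A)+cA+\tfrac12c^2g,\qquad c\in\R.
\end{equation}

\begin{lemma}\label{planes}
For every symmetric tensor $B$, there is a plane $\Pi$ with $\tr_\Pi P(B)\geq0$.
If $B$ has a multiple eigenvalue, there is a plane on which $P(B)\geq0$.
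\end{lemma}

\begin{proof}
Among three real numbers, there are two with $b_ib_j\geq0$. If $b_i=b_j$, then
\eqref{P} gives $p_i=p_j=b_i^2/2$.
\end{proof}

If $w=e^u$ is a positive function, the Schouten tensor of the metric $w^{-2}g$ is
\begin{equation}\label{Sw}
S_w=S+\frac{\Hess w}{w}-\frac{|\nabla w|^2}{2w^2}\,g
=S+\Hess u+du\otimes du-\tfrac12|\nabla u|^2g.
\end{equation}
Consequently,
\begin{equation}\label{touch}
S_{w_1}\leq S_{w_2}\qquad\text{at a local maximum of } w_1/w_2.
\end{equation}
Suppose that $u=U\circ f$, where $U$ is a function on $\R^4$ with gradient
$\bar\nabla U$, and let $c=\langle\bar\nabla U,N\rangle$. Then
$\Hess u=f^*\Hess U+cA$ and $|\nabla u|^2=|\bar\nabla U|^2-c^2$. It follows from
\eqref{shift} that
\begin{equation}\label{ambient}
S_w=P(A+cg)+f^*T(U),\qquad
T(U)=\Hess U+dU\otimes dU-\tfrac12|\bar\nabla U|^2\langle\ ,\ \rangle.
\end{equation}

From now on, $g$ is conformally flat. Then the universal cover $\widetilde M$ has a
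conformal local diffeomorphism into $\Sph^3$, unique up to M\"obius transformations,
which is called the \emph{developing map}. More generally, let $\Phi$ be a conformal
local diffeomorphism from any covering space of $M$ into $\Sph^3$, with
$|d\Phi(X)|=\lambda|X|$. Then
\[
\Psi=\lambda^{-1}(1,\Phi)
\]
is an isometric immersion into the light cone of the Minkowski space $\R^5_1$. Its
normal bundle is spanned by $\Psi$ and by a null vector field $Z$ with
$\langle Z,\Psi\rangle=1$. We have
\begin{equation}\label{HessPsi}
\Hess\Psi=-S\,\Psi-g\,Z.
\end{equation}
In fact, differentiating $\langle\Psi,\Psi\rangle=0$ twice gives the coefficient of
$Z$. If $-S'$ is the coefficient of $\Psi$, the Gauss equation says that each plane
$\Pi$ has curvature $\tr_\Pi S'$, hence $S'=S$.

For $q\in\R^5_1$, let $W=-\langle\Psi,q\rangle$. Decomposing $q$ into its tangent
and normal parts, we get
\begin{equation}\label{qq}
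\langle q,q\rangle=|\nabla W|^2-2W\langle Z,q\rangle.
\end{equation}
Therefore, \eqref{Sw} and \eqref{HessPsi} give
\begin{equation}\label{SW}
S_W=-\frac{\langle q,q\rangle}{2W^2}\,g\qquad\text{where } W>0.
\end{equation}
We now define
\begin{equation}\label{D}
D(x,y)=-2\langle\Psi(x),\Psi(y)\rangle
=\frac{|\Phi(x)-\Phi(y)|^2}{\lambda(x)\lambda(y)}.
\end{equation}
A M\"obius transformation $\gamma$ satisfies
$|\gamma a-\gamma b|^2=|\gamma'(a)||\gamma'(b)||a-b|^2$. Hence $D$ does not change
when $\Phi$ is replaced by $\gamma\circ\Phi$, and it is invariant under the diagonal
action of the deck transformations.

\begin{lemma}\label{short}
We have $|f(x)-f(y)|^2/D(x,y)\to1$ as $x\to y$. If $|f(x)-f(y)|^2\leq D(x,y)$ for
all $x$ near $y$, then $y$ is not a generic point.
\end{lemma}

\begin{proof}
A unit speed curve $c$ in $\R^4$ or in $\R^5_1$ satisfies
\[
\langle c(t)-c(0),c(t)-c(0)\rangle
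=t^2-\tfrac1{12}\langle c''(0),c''(0)\rangle t^4+O(t^5).
\]
Let $x(t)$ be the geodesic issuing from $y$ with unit velocity $e$. Applying this
formula to $f(x(t))$ and $\Psi(x(t))$, and using \eqref{HessPsi}, we obtain,
uniformly in $e$,
\begin{align*}
|f(x(t))-f(y)|^2&=t^2-\tfrac1{12}A(e,e)^2t^4+O(t^5),\\
D(x(t),y)&=t^2-\tfrac16S(e,e)t^4+O(t^5).
\end{align*}
This proves the first statement. The inequality implies $2S(e,e)\leq A(e,e)^2$. When
$e$ is a principal direction for $k_2$, it follows from \eqref{P} that
$(k_2-k_1)(k_3-k_2)\leq0$.
\end{proof}

The following definition allows us to treat both classes of hypersurfaces at once.

\begin{definition}
The immersion $f$ is \emph{admissible} if there is a smooth function $\rho\geq0$ on
$M$ such that $|\nabla\rho|\leq1$, $\Hess\rho\leq g$, and $\rho+|f|$ is proper.
\end{definition}

A proper immersion is admissible, with $\rho=0$. If $M$ is complete with sectional
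curvature bounded below, then $f$ is admissible with a proper function $\rho$. To
see this, let $d$ be the distance from a point. By the Hessian comparison theorem,
the Lipschitz function $\sqrt{1+d^2}$ has Hessian bounded above in the support
sense. The approximation theorem of Greene and Wu \cite{GW} gives a smooth function,
uniformly close to it, with bounded gradient and with Hessian bounded above. A small
multiple of this function is the required $\rho$. Every admissible hypersurface is
complete, since $\rho+|f|$ is a proper Lipschitz function.

\section{The chords of a Kleinian hypersurface}\label{s3}

We say that $M$ is \emph{Kleinian} if it is conformal to $\Omega/\Gamma$, where
$\Omega\subset\Sph^3$ is a connected open set and $\Gamma$ is a group of M\"obius
transformations which acts freely and properly discontinuously on $\Omega$. We do
not assume that $\Omega$ is simply connected or that $\Gamma$ is finitely generated.

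\subsection{Cutoff functions}

Our cutoff functions are small perturbations of the function which defines the
hyperbolic metric of a ball of $\R^4$.

\begin{lemma}\label{cutoff}
Let $a\in\R^4$, $r>0$ and $0<\ep\leq1/(4+4r)$. Consider
\[
h_0=\frac{r^2-|f-a|^2}{2r},\qquad h=h_0-b,
\]
where $b$ is a smooth function. Suppose that, at some point, $h\geq0$, $b\geq0$,
$|\nabla b|\leq\ep$ and $\Hess b\leq\ep g$. Then $|\nabla h|\leq2$ at that point.
If $h>0$ there, then
\begin{equation}\label{Sh}
S_h\geq P(A+cg)-h^{-2}g\qquad\text{for some } c\in\R.
\end{equation}
The same conclusions hold, with $c=0$, when $h_0$ is replaced by the constant $r/2$.
\end{lemma}

\begin{proof}
Let $t=|f-a|/r\leq1$ and $\nu=-\langle f-a,N\rangle/r$. Then
$\Hess h_0=\nu A-g/r$ and $|\nabla h_0|^2+\nu^2=t^2$. Hence
$|\nabla h|^2+\nu^2\leq(t+\ep)^2$, and in particular $|\nabla h|\leq2$. From
\eqref{Sw} and \eqref{shift}, we have
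\[
h^2S_h=h^2P\Big(A+\frac\nu h\,g\Big)
-\Big(\frac hr+\frac{|\nabla h|^2+\nu^2}2\Big)g-h\Hess b.
\]
Since $h\leq h_0=r(1-t^2)/2$, the last two terms are bounded below by
\[
-\Big(\frac{1-t^2}2+\frac{(t+\ep)^2}2+\frac{\ep r}2\Big)g
\geq-\Big(\frac12+\ep+\frac{\ep^2}2+\frac{\ep r}2\Big)g\geq-g.
\]
If $h_0=r/2$, then $|\nabla h|\leq\ep$ and
$h^2S_h\geq h^2S-\frac12(\ep r+\ep^2)g\geq h^2S-g$.
\end{proof}

\subsection{Comparison of chords}

In this subsection, $f$ is admissible and $M=\Omega/\Gamma$ is Kleinian. We work on
the covering space $\Omega$, and $\Phi$ is the inclusion. Thus $D(x,y)>0$ whenever
$x\neq y$. We need two lemmas.

\begin{lemma}\label{escape}
Let $K,K'\subset\Omega$ be compact. For every $C>0$, there are only finitely many
$\gamma\in\Gamma$ such that $D(x,\gamma y)\leq C$ for some $x\in K$ and $y\in K'$.
\end{lemma}

\begin{proof}
Since $\Gamma$ acts by isometries of $g$, we have
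\[
D(x,\gamma y)=\frac{|x-\gamma y|^2}{\lambda(x)\lambda(y)|\gamma'(y)|}.
\]
Except for finitely many $\gamma$, the set $\gamma K'$ misses a fixed compact
neighborhood of $K$, so the numerator is bounded away from zero. Each point of $K'$
is the center of a round ball $B\subset\Omega$ whose translates are pairwise
disjoint. Hence the radii of the round balls $\gamma B$ tend to zero. As $\gamma$ is
an isometry between the hyperbolic metrics of $B$ and $\gamma B$, it follows that
$|\gamma'|\to0$ uniformly on a smaller concentric ball. Finitely many of the smaller
balls cover $K'$.
\end{proof}

The next lemma is the estimate which controls the hypersurface at infinity.

\begin{lemma}\label{sixteen}
For all $x,y\in\Omega$, we have $|f(x)-f(y)|^2\leq16D(x,y)$.
\end{lemma}

\begin{proof}
Fix $x_1,y_1\in\Omega$ with $d=|f(x_1)-f(y_1)|>0$, and let $0<r<d/2$. For small
$\ep>0$, consider the functions
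\[
h=\frac{r^2-|f-f(x_1)|^2}{2r}-\ep\rho,\qquad
h'=\frac{r^2-|f-f(y_1)|^2}{2r}-\ep\rho.
\]
They satisfy $h(x_1)>0$, $h'(y_1)>0$ and the conclusion of Lemma~\ref{cutoff}. The
subsets $\{h\geq0\}$ and $\{h'\geq0\}$ of $M$ are compact and disjoint. On the
product of their preimages in $\Omega$, the function $h(x)h'(y)/D(x,y)$ is
continuous and $\Gamma$-invariant. By Lemma~\ref{escape}, it attains a positive
maximum. In other words, the function
\[
\delta(x,y)=\frac{D(x,y)}{2h(x)h'(y)}=-\langle X(x),Y(y)\rangle,\qquad
X=\frac\Psi h,\quad Y=\frac\Psi{h'},
\]
attains a positive minimum on $\{h>0\}\times\{h'>0\}$, at a point $(x,y)$. We claim
that this minimum is at least $1/2$.

The maps $X$ and $Y$ are isometric immersions into the light cone, for the metrics
$h^{-2}g$ and $h'^{-2}g$. Since $(x,y)$ is a critical point, $Y(y)$ is normal to $X$
at $x$, and $X(x)$ is normal to $Y$ at $y$. Hence both tangent spaces coincide with
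the 3-dimensional Euclidean space
\[
E=\operatorname{span}\{X(x),Y(y)\}^\perp.
\]
We regard $S_h$ at $x$, and $S_{h'}$ at $y$, as quadratic forms on $E$. The null
normal $Z$ of $X$ at $x$ is a multiple of $Y(y)$, and the null normal of $Y$ at $y$
is a multiple of $X(x)$. Therefore, applying \eqref{HessPsi} to $X$ and $Y$, we find
that the Hessian of $\delta$ at $(x,y)$ is the quadratic form
\begin{equation}\label{Hessdelta}
(\xi,\xi')\longmapsto
-\delta\,S_h(\xi,\xi)-\delta\,S_{h'}(\xi',\xi')-2\langle\xi,\xi'\rangle,
\qquad\xi,\xi'\in E.
\end{equation}
This form is nonnegative. Taking $\xi'=0$, and then $\xi=0$, we get $S_h\leq0$ and
$S_{h'}\leq0$.

By \eqref{Sh} and Lemma~\ref{planes}, there is a plane $\Pi\subset E$ on which the
trace of $S_h$, with respect to the metric of $E$, is at least $-2$. Since
$S_h\leq0$, every unit vector $\xi\in\Pi$ satisfies $S_h(\xi,\xi)\geq-2$. There is a
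similar plane $\Pi'\subset E$ for $S_{h'}$. As $\dim E=3$, we may choose a unit
vector $\xi=\xi'\in\Pi\cap\Pi'$. Then \eqref{Hessdelta} gives $4\delta-2\geq0$,
which proves the claim.

In particular, $D(x_1,y_1)\geq h(x_1)h'(y_1)$. Letting $\ep\to0$ and $r\to d/2$, we
conclude that $D(x_1,y_1)\geq d^2/16$.
\end{proof}

We now improve the constant $16$ to the constant $1$, which is optimal by
Lemma~\ref{short}.

\begin{theorem}\label{chords}
Let $f:M^3\to\R^4$ be an admissible conformally flat hypersurface, and suppose that
$M=\Omega/\Gamma$ is Kleinian. Then
\[
|f(x)-f(y)|^2\leq D(x,y)\qquad\text{for all } x,y\in\Omega.
\]
\end{theorem}

\begin{proof}
Fix $y$ and assume, after a translation, that $f(y)=0$. Let $W=D(\cdot,y)$ and
$F=|f|^2/W$. Let $V\subset\Omega$ be a small closed geodesic ball centered at $y$.
By Lemma~\ref{short}, $\max_{\partial V}F\to1$ as $V$ shrinks to $y$. Hence it is
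enough to prove that $F\leq\max_{\partial V}F$ outside $V$.

We first estimate $W$. Choose $y'\in\Omega$ with $f(y')\neq0$. Outside the interior
of $V$, the distance $|x-y|$ is bounded away from zero, so \eqref{D} shows that
$D(x,y')/D(x,y)$ is bounded. Applying Lemma~\ref{sixteen} to the pairs $(x,y)$ and
$(x,y')$, we obtain a constant $C$ such that
\begin{equation}\label{lower}
1+|f|^2\leq CW\qquad\text{outside the interior of } V.
\end{equation}

Suppose, by contradiction, that $F(x_1)>\max_{\partial V}F$ for some $x_1\notin V$.
We fix $\alpha\in(0,1)$ close to $1$, and $\tau\in(0,1)$ close to $0$, such that
\[
G=\frac{(|f|^2+\tau^2)^\alpha}W\qquad\text{satisfies}\qquad
G(x_1)>m:=\max_{\partial V}G>0.
\]
For all small $\ep>0$, the function $G_\ep=e^{-\ep\rho}G$ also satisfies
$G_\ep(x_1)>m$. It follows from \eqref{lower} that, outside $V$,
\begin{equation}\label{decay}
G_\ep\leq Ce^{-\ep\rho}(1+|f|^2)^{\alpha-1}.
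\end{equation}
Consequently, $G_\ep$ tends to zero along every sequence in $\Omega$ whose
projection diverges in $M$. By Lemma~\ref{escape}, it also tends to zero along every
divergent sequence whose projection stays in a compact set. Therefore, $G_\ep$ has a
local maximum at a point $x_\ep\notin V$, with $G_\ep(x_\ep)>m$. By \eqref{decay},
$|f(x_\ep)|\leq R$, where $R$ does not depend on $\ep$.

Let $U(z)=\log(|z|^2+\tau^2)$ for $z\in\R^4$, and let $u=\alpha\,U\circ f$. Then
$G_\ep=w/W$, where $w=e^{u-\ep\rho}$. Since $\Psi(y)$ is a null vector, \eqref{SW}
gives $S_W=0$. Thus \eqref{touch} implies that
\begin{equation}\label{nonpos}
S_w\leq0\qquad\text{at } x_\ep.
\end{equation}
On the other hand, a direct computation gives
\[
T(\alpha U)=\frac{2\alpha\tau^2}{(|z|^2+\tau^2)^2}\langle\ ,\ \rangle
+\alpha(1-\alpha)\Big(\tfrac12|\bar\nabla U|^2\langle\ ,\ \rangle-dU\otimes dU\Big).
\]
The last term has nonnegative trace on every plane. By \eqref{ambient} and
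Lemma~\ref{planes}, there is a tangent plane $\Pi$ at $x_\ep$ such that
\[
\tr_\Pi S_{e^u}\geq\frac{4\alpha\tau^2}{(R^2+\tau^2)^2}.
\]
Finally, $|\nabla u|\leq1/\tau$, $|\nabla\rho|\leq1$ and $\Hess\rho\leq g$. Hence
\eqref{Sw} gives $S_w\geq S_{e^u}-\ep(1+3/\tau+\ep)g$. For small $\ep$, we conclude
that $\tr_\Pi S_w>0$, which contradicts \eqref{nonpos}.
\end{proof}

\section{The developing map of a quasi-umbilic hypersurface}\label{s4}

In this section, $\pi:\widetilde M\to M$ is the universal covering and $\Phi$ is the
developing map. We assume that one of the following conditions holds:
\begin{enumerate}
\item[$i)$] $f$ is admissible and quasi-umbilic;
\item[$ii)$] $M$ is complete with sectional curvature bounded below, and $S$ has at
most one negative eigenvalue at each point, counted with multiplicity.
\end{enumerate}
We will show that $\Phi$ is injective. The idea is that two points with the same
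image would be joined through a mountain pass of a certain function, and that the
Hessian of this function does not allow a mountain pass.

\begin{lemma}\label{exhaust}
Given a compact set $\Lambda\subset\widetilde M$ and $m>0$, there is a smooth
function $h$ on $\widetilde M$ with the following properties:
\begin{enumerate}
\item[$a)$] $h>m$ on $\Lambda$, and the set $\{h\geq0\}$ is compact;
\item[$b)$] $|\nabla h|\leq2$ on $\{h\geq0\}$;
\item[$c)$] at each point where $h>0$, there is a plane on which
$S_h\geq-h^{-2}g$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case $i)$, let $h_0=(r^2-|f|^2)/2r$. In case $ii)$, let $h_0=r/2$ and take $\rho$
to be proper. We choose $r$ large, and then $0<\ep\leq1/(8+8r)$, so that
$h_0-\ep\rho>m$ on $\Lambda$. The set $K=\{h_0-\ep\rho\geq0\}\subset M$ is compact.

Take finitely many nonnegative smooth functions on $M$, each supported in a small
evenly covered ball, whose sum is $1$ near $K$. Let $\chi_j$ be their lifts to the
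individual sheets, and let $y_j$ be a point of the support of $\chi_j$. Fix
$o\in\widetilde M$ and define
\[
\psi=\sum_j\operatorname{dist}(o,y_j)\,\chi_j\geq0.
\]
Near a point $x\in\pi^{-1}(K)$, the difference between $\psi$ and the constant
$\operatorname{dist}(o,x)$ is a combination of a bounded number of the $\chi_j$,
with bounded coefficients. Hence $\psi-\operatorname{dist}(o,\cdot)$, $\nabla\psi$
and $\Hess\psi$ are bounded on $\pi^{-1}(K)$.

Let $h=h_0-\ep\rho-\eta\psi$, with $\eta>0$ small. The set $\{h\geq0\}$ is contained
in $\pi^{-1}(K)$, and it is closed and bounded. Since $\widetilde M$ is complete,
$a)$ holds. On this set, Lemma~\ref{cutoff} applies to $b=\ep\rho+\eta\psi$, with
$2\ep$ in place of $\ep$. It gives $b)$ and \eqref{Sh}. In case $i)$, the tensor
$A+cg$ has a multiple eigenvalue, so $c)$ follows from Lemma~\ref{planes}. In case
$ii)$, we have $c=0$, and $P(A)=S$ is nonnegative on a plane by hypothesis.
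\end{proof}

\begin{lemma}\label{local}
Let $v$ be a continuous function near a point $x$ of a $3$-manifold, with $v(x)=0$.
Suppose that one of the following holds:
\begin{enumerate}
\item[$a)$] $v$ is strictly increasing along the integral curves of a nowhere
vanishing smooth vector field;
\item[$b)$] $v$ is smooth, $dv(x)=0$, and $\Hess v(x)$ is negative definite on a
plane.
\end{enumerate}
Then $x$ has a neighborhood $\mathcal N$ such that $\mathcal N\cap\{v<0\}$ is
connected and has $x$ in its closure.
\end{lemma}

\begin{proof}
We use coordinates $(s,t)\in\R^2\times\R$ centered at $x$, and we take
$\mathcal N=\{|s|\leq s_0,\ |t|\leq t_0\}$.

$a)$ Let the vector field be $\partial_t$. Then $v(0,t)<0$ for $t<0$. For $s_0$
small, $v<0$ on the face $t=-t_0$. Every point of $\mathcal N\cap\{v<0\}$ is joined
to this face by a segment contained in $\{v<0\}$.

$b)$ Let the plane be tangent to $t=0$, and choose $\mathcal N$ so that $v$ is
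strictly concave in $s$. Then $v(s,0)<0$ for $s\neq0$. For $t_0$ small, $v<0$ on the
cylinder $|s|=s_0$, which is connected. By concavity, from every point of
$\mathcal N$ there is a segment to this cylinder, with $t$ constant, along which $v$
does not increase.
\end{proof}

\begin{theorem}\label{injective}
If $i)$ or $ii)$ holds, then the developing map $\Phi:\widetilde M\to\Sph^3$ is
injective.
\end{theorem}

\begin{proof}
Suppose that $\Phi(x_0)=\Phi(x_1)=z$, with $x_0\neq x_1$. Let $B\subset\Sph^3$ be the
open ball with center $z$ and radius $\theta$. Since $\Phi$ is a local
diffeomorphism, $x_0$ and $x_1$ lie in different components of $\Phi^{-1}(B)$ when
$\theta$ is small. Let
\[
q=\frac{(\cos\theta,z)}{\sin\theta},\qquad W=-\langle\Psi,q\rangle.
\]
Then $\langle q,q\rangle=1$ and $\{W<0\}=\Phi^{-1}(B)$. By \eqref{qq}, we have
$|\nabla W|=1$ where $W=0$.

Fix a path from $x_0$ to $x_1$. By Lemma~\ref{exhaust}, we may choose $h$ so that
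$h>0$ and $W<h/4$ along this path. Let $h_+=\max(h,0)$, and consider the increasing
family of open sets
\[
O_\kappa=\{W<\kappa h_+\},\qquad\kappa\geq0.
\]
The points $x_0$ and $x_1$ lie in different components of $O_0$, and in the same
component of $O_{1/4}$. Let $\mu\in[0,1/4]$ be the supremum of the numbers $\kappa$
such that they lie in different components of $O_\kappa$. Then they lie in different
components of $O_\mu$. In fact, if $\mu>0$, any path in $O_\mu$ is contained in some
$O_\kappa$ with $\kappa<\mu$.

Consider the function
\[
v=W-\mu h_+=\min(W,\,W-\mu h),
\]
so that $O_\mu=\{v<0\}$. We claim that Lemma~\ref{local} applies at every point $x$
with $v(x)=0$. At such a point $W\geq0$, and there are two cases.

Suppose that $W(x)=0$. If $h(x)<0$, then $v=W$ near $x$. Otherwise,
$\mu|\nabla h|\leq1/2$ at $x$, so both $W$ and $W-\mu h$ have positive derivative in
the direction $\nabla W$. In either situation, condition $a)$ holds near $x$.

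Suppose that $W(x)>0$. Then $h(x)>0$ and $v=W-\mu h$ near $x$. If $dv(x)\neq0$,
condition $a)$ holds. If $dv(x)=0$, then $W=\mu h$ and $\nabla W=\mu\nabla h$ at
$x$. Hence \eqref{Sw} gives $\Hess v=W(S_W-S_h)$. By \eqref{SW}, on the plane given
by Lemma~\ref{exhaust}$\,c)$ we have
\[
\Hess v\leq W\Big(-\frac1{2W^2}+\frac1{h^2}\Big)g
=\frac1W\Big(\mu^2-\frac12\Big)g<0.
\]
Thus condition $b)$ holds, and the claim is proved.

It follows that the closures of the components of $O_\mu$ form a locally finite
family of pairwise disjoint sets, whose union is $\{v\leq0\}$. Hence $\{v\leq0\}$ is
the union of two disjoint closed sets, one containing $x_0$ and the other containing
$x_1$. Let $U_0$ and $U_1$ be disjoint open neighborhoods of these sets. On the
compact set $\{h\geq0\}\setminus(U_0\cup U_1)$, we have $v>0$. Therefore, this set
does not meet $O_\kappa$ when $\kappa$ is slightly larger than $\mu$. Where $h<0$,
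the sets $O_\kappa$ and $O_\mu$ coincide. We conclude that
$O_\kappa\subset U_0\cup U_1$ for some $\kappa>\mu$, which contradicts the
definition of $\mu$.
\end{proof}

\section{Global hypersurfaces and Guichard nets}\label{s5}

The results of the last two sections give the following characterization.

\begin{theorem}\label{main}
Let $f:M^3\to\R^4$ be a conformally flat hypersurface. Suppose that $f$ is proper,
or that $M$ is complete with sectional curvature bounded below, or more generally
that $f$ is admissible. Then the following conditions are equivalent:
\begin{enumerate}
\item[$a)$] $f$ is quasi-umbilic;
\item[$b)$] the developing map $\Phi:\widetilde M\to\Sph^3$ is injective;
\item[$c)$] $M$ is Kleinian;
\item[$d)$] $|f(x)-f(y)|^2\leq D(x,y)$ for all $x,y\in\widetilde M$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{injective}, $a)$ implies $b)$. If $b)$ holds, then $M$ is the
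quotient of $\Omega=\Phi(\widetilde M)$ by the deck transformations, which are
M\"obius transformations by Liouville's theorem. This gives $c)$. If $c)$ holds,
then the covering $\widetilde M\to\Omega$ is a developing map, so $d)$ follows from
Theorem~\ref{chords}. Finally, $d)$ implies $a)$ by Lemma~\ref{short}.
\end{proof}

In particular, the domain $\Omega$ in $c)$ is always simply connected. For compact
hypersurfaces, all four conditions hold by the results of Lai and Zhu \cite{LZ}, so
the interest of Theorem~\ref{main} lies in the noncompact case.

Recall that a \emph{Guichard net} on a domain $U\subset\R^3$ is an orthogonal
coordinate system in which the Euclidean metric is $\sum l_i^2dx_i^2$, with
$l_1^2-l_2^2+l_3^2=0$. By \cite{HJ}, when $U$ is simply connected, such a net
determines a generic conformal immersion of $U$ into $\Sph^4$, up to M\"obius
transformations.

\begin{corollary}\label{nets}
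Let $U\subset\R^3$ be any domain, and let $f:U\to\R^4$ be a conformal immersion with
at least one generic point. Then $f$ is not proper, and its induced metric is either
incomplete or has sectional curvature unbounded below. In particular, this holds for
every hypersurface of $\R^4$ associated to a Guichard net on $U$.
\end{corollary}

\begin{proof}
The manifold $U$ is Kleinian, with trivial group $\Gamma$.
\end{proof}

Thus no solution of Lam\'e's system, and in particular none of the solutions of
\cite{HS1,HS2,ST}, gives an open piece of a proper Kleinian hypersurface. This
remains true if the rest of the hypersurface is allowed to have multiple principal
curvatures.

The next corollary makes no assumption on the conformal structure.

\begin{corollary}\label{classes}
An admissible conformally flat hypersurface $f:M^3\to\R^4$ is quasi-umbilic in each
of the following cases:
\begin{enumerate}
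\item[$a)$] the scalar curvature is nonnegative;
\item[$b)$] $M$ is simply connected, and the balls of radius $R$ about some point
have volume $O(R^3)$.
\end{enumerate}
In particular, every conformally flat graph of a function $\R^3\to\R$ with bounded
gradient is quasi-umbilic.
\end{corollary}

\begin{proof}
$a)$ The Liouville theorem of Schoen and Yau \cite{SY}, in the form established in
\cite{CL,LUY}, states that a conformal immersion of a complete $n$-manifold of
nonnegative scalar curvature into $\Sph^n$, $n\geq3$, is injective. We apply it to
$\widetilde M$ and use Theorem~\ref{main}.

$b)$ The global homeomorphism theorem of Zorich and Gromov (see \cite{Zorich})
states that a quasiconformal immersion of a complete $n$-manifold of finite volume
into a simply connected $n$-manifold, $n\geq3$, is injective. Let $\sigma\geq2$ be a
smooth function which differs from the distance to a point by a bounded amount. The
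conformal metric $(\sigma\log\sigma)^{-2}g$ is complete, and it has finite volume by
the hypothesis. Hence $\Phi$ is injective.

A graph with bounded gradient is proper and bi-Lipschitz equivalent to $\R^3$, so it
satisfies $b)$.
\end{proof}

When the curvature is bounded below, we also obtain a pointwise obstruction.

\begin{corollary}\label{saddle}
Let $f:M^3\to\R^4$ be a complete conformally flat hypersurface with sectional
curvature bounded below. If $f$ has a generic point, then it has a point where
\[
k_1<0<k_3\qquad\text{and}\qquad(k_3-k_1)\,|k_2|<|k_1k_3|.
\]
\end{corollary}

\begin{proof}
By Theorems~\ref{injective} and~\ref{main}, there is a point where $S=P(A)$ has two
negative eigenvalues. It follows from \eqref{P} that $p_2\geq0$, and that
\[
2p_1=k_1k_3-k_2(k_3-k_1),\qquad2p_3=k_1k_3+k_2(k_3-k_1).
\]
Hence $p_1$ and $p_3$ are both negative at that point, which is the statement.
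\end{proof}

\begin{remark}
Conditions $a)$, $b)$ and $c)$ of Theorem~\ref{main} are also equivalent for
complete conformally flat hypersurfaces of $\Sph^4$ with sectional curvature bounded
below. In fact, these conditions are conformally invariant. Stereographic projection
from a point outside the image replaces $g$ by $w^{-2}g$, where $0<w\leq2$ and
$|\nabla w|\leq1$. If $\rho$ is the proper function of Section~\ref{s2} for $g$,
then $\rho/10$ shows that the projected hypersurface is admissible.

The equivalence fails in $\h^4$. Take a generic hypersurface of $\R^4$ which is
conformal to a domain of $\R^3$, and a small ball centered at one of its points. The
component inside the ball is Kleinian and generic, and it is proper in the ball,
which is conformal to $\h^4$.

Admissibility cannot be omitted. The cone over the Clifford torus is generic, and it
is conformal to the flat Kleinian manifold $\mathbb T^2\times\R$. It fails to be
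proper only at its vertex.
\end{remark}

\begin{remark}\label{open}
It remains open whether there is a proper conformally flat hypersurface of $\R^4$
with a generic point. By Theorem~\ref{main}, such a hypersurface exists if, and only
if, there is a proper conformally flat hypersurface whose developing map is not
injective. The cylinder over a surface of curvature $-1$ in $\R^3$ is conformally
flat and generic. Therefore, a proof of nonexistence would include Hilbert's theorem
for proper surfaces.
\end{remark}

\end{document}
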